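\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{Snarks with circular flow number $9/2$ or $5$, and a short proof
that they are hard to tell apart}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Esperet, Mazzuoccolo and Tarsi proved that it is NP-complete to decide
whether a snark has circular flow number below $5$, and that $5$ may be
replaced by any rational number in $(4,5)$. We give a short and explicit
proof. For the threshold $5$, the reduction produces a collection of
$6$-cycles and $9$-cycles joined by a perfect matching. This graph is a
snark as it stands, and its circular flow number is exactly $9/2$ or
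exactly $5$, according to the answer. The same argument with longer
cycles handles the other thresholds.
\end{abstract}

\section{Introduction}

The \emph{circular flow number} $\phi_c(G)$ of a graph $G$, introduced
in~\cite{gtz}, is the infimum of those $r$ for which some orientation of
$G$ carries a real flow with all values between $1$ and $r-1$. Tutte's
$5$-flow Conjecture~\cite{tutte} predicts that $\phi_c(G)\le5$ whenever
$G$ is bridgeless. The critical graphs for this conjecture are the
\emph{snarks}: cubic graphs that are cyclically $4$-edge-connected, have
girth at least $5$, and satisfy $\phi_c>4$ (equivalently, are not
$3$-edge-colorable). The Petersen graph attains the value $5$, and
M\'a\v cajov\'a and Raspaud~\cite{mr} found infinitely many other snarks
that do. Esperet, Mazzuoccolo and Tarsi~\cite{emt} then proved that
testing a snark for $\phi_c<5$ is NP-complete, and extended the result to
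all rational thresholds in $(4,5]$.

Their proof, the only one we know of, has several layers. They develop a
calculus for the sets of values that two-terminal networks can transmit,
and use it to assemble networks which encode hypergraph $2$-coloring.
Further networks are inserted to raise the connectivity. The resulting
graph has vertices of degree up to $11$, and these must be expanded into
cubic pieces without losing the flow. The pieces are not exhibited; their
existence is extracted from a construction of Lukot'ka and
\v Skoviera~\cite{ls}. Thresholds below $5$ also require a family of
networks due to Pan and Zhu~\cite{pz}.

Our aim is to show that these layers can be dispensed with.
Section~\ref{sec:pet} proves the one property of the Petersen graph that
we need. In Section~\ref{sec:con} we build a graph which is cubic from the
outset, and check its girth and connectivity. In Section~\ref{sec:npc} we
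compute its circular flow number, and then treat the thresholds below $5$.
Section~\ref{sec:end} records two consequences and a question. The only
results used without proof are the NP-completeness of hypergraph
$2$-coloring and, for membership in NP, the polynomial solvability of
linear programming.

Several ingredients come from earlier work. From~\cite{emt} we keep the
source problem, the hexagon that tests a triplet (with its analysis), and
the idea of storing a color in alternating flow values. The rings that
represent our nodes are H\"agglund's semi-blowups~\cite{hag} of even
cycles, which he used as obstructions to $3$-edge-coloring. Alternation
along chains of Petersen pieces serves in~\cite{emt,aklm,gmm} to prove
$\phi_c\ge5$ for various graphs, and such pieces are studied at $r=9/2$
in~\cite{ms}. What we add is the observation that the bare rings already
do the work of the composite networks of~\cite{emt}, an explicit flow
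which shows this, a description by cycles which makes connectivity easy to
prove, and the variant for smaller thresholds.

\section{Flows through the Petersen graph}\label{sec:pet}

\subsection{Circular nowhere-zero flows}

A \emph{flow} assigns real numbers to the edges of an oriented graph so
that inflow equals outflow at every vertex, and hence at every set of
vertices. Negative values are allowed, and an edge may be reversed
provided that its value is negated.

\begin{definition}
A flow $f$ is a {\bf circular nowhere-zero $r$-flow}, or
$r$-{\sc cnzf}, if $1\le|f(e)|\le r-1$ for every edge $e$.
\end{definition}

Note that each value of an $r$-{\sc cnzf} is congruent modulo $r$ to a
number in $[1,r-1]$, whichever way its edge is directed.

The Petersen graph ${\cal P}_{10}$ consists of two pentagons
$w_0w_1w_2w_3w_4$ and $u_0u_1u_2u_3u_4$ and the five edges $w_ju_{2j}$,
with indices modulo $5$. The next lemma is the well-known bound
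$\phi_c({\cal P}_{10})\ge5$. We include a proof by the standard bisection
method (see~\cite{jae,bis}).

\begin{lemma}\label{pet}
No flow $f$ in ${\cal P}_{10}$ satisfies $1\le|f(e)|<4$ on all edges.
\end{lemma}

\begin{proof}
Given such a flow, orient the edges so that it is positive, and color each
vertex by its in-degree, which is $1$ or $2$. As there are $15$ edges,
each color occurs five times. The two color classes thus have equal degree
sums and span equally many edges, so the number of monochromatic edges is
even.

No two monochromatic edges are adjacent. Otherwise, of the five edges
joining their three vertices to the rest of the graph, four would go in
one direction, and the fifth would carry at least $4$. A pentagon has an
odd number of monochromatic edges, hence exactly one. There are $12$
pentagons, and each edge lies on four of them. So there are exactly three
monochromatic edges, a contradiction.
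\end{proof}

\subsection{Couplings}

\begin{definition}
A {\bf segment} is a path on four consecutive vertices of a cycle of
length at least $5$. To {\bf couple} a segment $w_1w_2w_3w_4$ to a segment
$u_1u_2u_3u_4$ of a disjoint cycle is to add the four edges
\[ w_1u_2,\qquad w_2u_4,\qquad w_3u_1,\qquad w_4u_3. \]
These four edges form a {\bf coupling}.
\end{definition}

Two coupled segments form a copy of ${\cal P}_{10}-\{w_0,u_0\}$. The
following bound is known from~\cite{pz} (see also~\cite{emt}); we derive
it directly from Lemma~\ref{pet}.

\begin{lemma}\label{coup}
Let $4\le r<5$. In any $r$-{\sc cnzf} of a cubic graph, the net flow $t$
across a coupling is congruent modulo $r$ to a number of absolute value at
most $r-4$.
\end{lemma}

\begin{proof}
Keep the eight vertices of the two segments and their incident edges.
Reattach the two outer edges at $w_1,w_4$ to a new vertex $w_0$, and those
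at $u_1,u_4$ to a new vertex $u_0$. Returning the amount $t$ along a new
edge $e_0=u_0w_0$ gives a flow $g$ in ${\cal P}_{10}$ with
\[ g(e_0)\equiv\pm t \pmod r,\qquad 1\le|g(e)|\le r-1\quad(e\ne e_0). \]
Among all flows with these properties, choose $g$ with $a=|g(e_0)|$
smallest; only finitely many values of $a$ lie below any given bound.
Suppose that $a>r-4$. Orient the edges so that $g$ is positive. Then $e_0$
lies on a directed cycle $Z$.

If $a\ge4$, subtracting $r$ along $Z$ preserves both properties and
replaces $a$ by $|a-r|<a$, contrary to our choice. If $1\le a<4$, then $g$
contradicts Lemma~\ref{pet}. If $a<1$, adding $1-a$ along $Z$ gives a flow
with values in $[1,r-a]$, and $r-a<4$, again contradicting
Lemma~\ref{pet}. Hence $a\le r-4$.
\end{proof}

\section{Explicit construction of the graphs}\label{sec:con}

A \emph{$3$-hypergraph} $H$ is a list of $3$-element subsets, its
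{\bf triplets}, of a finite set of {\bf nodes}. It is {\bf $2$-colorable}
if the nodes can be colored $+1$ and $-1$ with no monochromatic triplet.
Deciding this is NP-complete~\cite{lov}.

We assume throughout that \emph{$H$ is connected and each triplet is
listed twice}. To arrange this, add two new nodes $a,b$ and a triplet
$\{x,a,b\}$ for each old node $x$, and then duplicate the list. The answer
is unchanged, since $a$ and $b$ may be colored differently. The two copies
of a triplet are treated as separate triplets.

\medskip
\noindent{\bf Constructing $S(H)$.}
\begin{itemize}
\item For each triplet $T=\{x,y,z\}$ take a {\bf hexagon}, with vertices
\[ x_T^+,\ y_T^+,\ z_T^+,\ z_T^-,\ y_T^-,\ x_T^- \]
in cyclic order. Its {\bf halves} are the paths $x_T^+y_T^+z_T^+$ and
$z_T^-y_T^-x_T^-$.

\item For each vertex $v$ of each hexagon take a new $9$-cycle
\[ C(v)=p\,u_1u_2u_3u_4\,w_1w_2w_3w_4, \]
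and add the edge $pv$, called a {\bf connector} and directed toward $v$.

\item For each node $x$, lying in the triplets $T_1,\dots,T_m$, arrange the
cycles
\[ C(x_{T_1}^+),\ C(x_{T_1}^-),\ \dots,\ C(x_{T_m}^+),\ C(x_{T_m}^-) \]
in cyclic order, and couple the segment $w_1w_2w_3w_4$ of each to the
segment $u_1u_2u_3u_4$ of the next. This is the {\bf ring} of $x$. It has
$2m\ge4$ cycles.
\end{itemize}

We call the hexagons and the cycles of the rings {\bf base cycles}. They
partition the vertex set. The remaining edges form a perfect matching, and
each of them joins two different base cycles. Thus $S(H)$ is cubic, with
$60$ vertices per triplet.

\begin{proposition}\label{conn}
$S(H)$ has girth at least $5$ and is cyclically $4$-edge-connected.
\end{proposition}

\begin{proof}
A cycle of length at most $4$ would consist of two matching edges and one
edge from each of two base cycles. The two matching edges would then
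belong to one coupling. But a coupling joins $w_1,w_2,w_3,w_4$ to
$u_2,u_4,u_1,u_3$, and consecutive vertices of the latter list are not
adjacent. So the girth is at least $5$.

Let $(A,B)$ be a partition of the vertices with at most three crossing
edges. We show that one side has at most one vertex. Call a base cycle
\emph{split} if it meets both sides. A split cycle contains at least two
crossing edges, so there is at most one. Two coupled unsplit cycles lie on
the same side, since four edges join them. A ring remains connected when
any one of its base cycles is deleted. Hence all unsplit cycles of the
ring of $x$ lie on one side, which we call the side of $x$.

The two copies of a triplet $\{x,y,z\}$ provide four half-hexagons. Extend
each half by its three connectors and the three cycles $C(v)$ at their
other ends. This gives four disjoint connected subgraphs, so one of them
has no crossing edge. It contains a whole cycle from each of the three
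rings, and therefore $x$, $y$ and $z$ have the same side. As $H$ is
connected, all nodes have the same side, say $A$.

Every unsplit hexagon lies in $A$ too, because at least five of its
connectors come from unsplit cycles. So $B$, if nonempty, lies within the
split cycle. The matching edges at the vertices of $B$ are then all
crossing, which gives $|B|+2\le3$.
\end{proof}

\section{NP-Completeness}\label{sec:npc}

\begin{theorem}[Esperet, Mazzuoccolo and Tarsi~\cite{emt}]\label{main}
It is NP-complete to decide whether a given snark $S$ satisfies
$\phi_c(S)<5$.
\end{theorem}

We bound $\phi_c(S(H))$ from above and from below in two propositions.

\begin{proposition}\label{c2f}
$S(H)$ has a $5$-{\sc cnzf}. If $H$ is $2$-colorable, then $S(H)$ has a
$\frac92$-{\sc cnzf}.
\end{proposition}

\begin{proof}
Let $c$ be any coloring of the nodes by $\pm1$, and put $s(x_T^+)=c(x)$
and $s(x_T^-)=-c(x)$. Give the connector at $v$ the value $s(v)$, and give
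the edges of $C(v)$ the following values, multiplied by $s(v)$:
\[
p\xrightarrow{1}u_1\xrightarrow{2}u_2\xrightarrow{7/2}u_3
\xrightarrow{5/2}u_4\xrightarrow{3/2}w_1\xrightarrow{3}w_2
\xrightarrow{2}w_3\xrightarrow{3}w_4\xrightarrow{2}p .
\]
Flow is conserved at $p$. Each other vertex must receive, through its
coupling edge, $s(v)$ times the amount below:
\[
\begin{array}{c|c|c|c}
w_1\text{ and }u_2 & w_2\text{ and }u_4 & w_3\text{ and }u_1 &
w_4\text{ and }u_3\\ \hline
3/2 & -1 & 1 & -1
\end{array}
\]
Consecutive cycles of a ring have opposite signs $s$. So the two ends of
each coupling edge require opposite amounts, and a single value on that
edge satisfies both. All absolute values so far lie in $[1,\frac72]$.

On the hexagon of $T=\{x,y,z\}$, starting with the edge from $x_T^-$ to
$x_T^+$ and going around, put the values $a_0,a_1,a_2,a_3,a_2,a_1$, where
\[ a_1=a_0+c(x),\qquad a_2=a_1+c(y),\qquad a_3=a_2+c(z). \]
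Flow is conserved at all six vertices. Choose $a_0$ so that the least
$a_j$ is $1$. The greatest is then $4$ if $T$ is monochromatic, and at
most $3$ otherwise. Both assertions follow.
\end{proof}

\begin{proposition}\label{f2c}
If $S(H)$ has an $r$-{\sc cnzf} with $4\le r<5$, then $r\ge\frac92$ and
$H$ is $2$-colorable.
\end{proposition}

\begin{proof}
All congruences are modulo $r$. Let $C_1,\dots,C_{2m}$ be the cycles of
the ring of a node $x$, indexed cyclically. By Lemma~\ref{coup}, the net
flow from $C_i$ to $C_{i+1}$ is congruent to a number $t_i$ with
$|t_i|\le r-4<1$. The value on the connector leaving $C_i$ is therefore
congruent to $d_i=t_{i-1}-t_i$. No value of an $r$-{\sc cnzf} is congruent
to a number in $(-1,1)$, so
\begin{equation}\label{d}
1\le|d_i|\le2(r-4)<2 .
\end{equation}
In particular $r\ge\frac92$. Moreover, $t_{i-1}$ and $t_i$ lie in $(-1,1)$
and differ by at least $1$, so one is positive and the other negative.
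Thus the signs of the $t_i$, and with them the signs of the $d_i$,
alternate around the ring. The numbers $d_i$ belonging to the connectors
at the vertices $x_T^+$ consequently have a common sign. Color $x$ with
that sign.

Suppose that a triplet $T=\{x,y,z\}$ is monochromatic. After negating the
flow if necessary, its color is $+1$. Let $a_0,a_1,a_2,a_3\in[1,r-1]$ be
the residues of the flow values along the path
$x_T^-x_T^+y_T^+z_T^+z_T^-$, directed in this order. For each $j=1,2,3$,
conservation and~(\ref{d}) give $a_j\equiv a_{j-1}+d$ for some
$d\in[1,2)$. Both sides lie in $[1,r+1)$, so they are equal. Hence
$a_3\ge a_0+3\ge4>r-1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
An $r$-{\sc cnzf} with $r<4$ is also a $4$-{\sc cnzf}. So
Propositions~\ref{c2f} and~\ref{f2c} give
\begin{equation}\label{gap}
\phi_c(S(H))=\begin{cases}9/2&\text{if $H$ is $2$-colorable,}\\
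5&\text{otherwise.}\end{cases}
\end{equation}
In both cases $\phi_c(S(H))>4$, and by Proposition~\ref{conn} the graph
$S(H)$ is a snark. It is constructed in polynomial time, so the problem is
NP-hard.

For any graph $G$ and rational $r$, a suitable orientation certifies that
$\phi_c(G)<r$. One minimizes $M$ by linear programming, over the flows in
that orientation with all values in $[1,M]$, and checks that $M<r-1$. So
the problem is in NP.
\end{proof}

\subsection{Thresholds between $4$ and $5$}

\begin{theorem}[\cite{emt}]\label{allr}
Let $q$ be a fixed rational number with $4<q<5$. It is NP-complete to
decide whether a given snark $S$ satisfies $\phi_c(S)<q$.
\end{theorem}

\begin{proof}
Membership in NP was shown above. For hardness, we spread the flow between
consecutive cycles of a ring over $k$ parallel routes. Put
$k=\lfloor1/(q-4)\rfloor\ge1$ and $\delta=1/(2k)$. Since
$k\le1/(q-4)<2k$, we have
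\[ 4+\delta<q\le4+2\delta . \]

Define $S_k(H)$ like $S(H)$, with two changes. First, $C(v)$ now consists
of $p$ followed by $2k$ disjoint segments $W_0,\dots,W_{2k-1}$. Second,
consecutive cycles $C(v),C(v')$ of a ring are not coupled directly.
Instead, for each $0\le j<k$ we add to the ring a new base cycle
$u_1u_2u_3u_4u_4'u_3'u_2'u_1'$, called an \emph{octagon}. We couple the
segment $W_{k+j}$ of $C(v)$ to $u_1u_2u_3u_4$, and the segment $W_j$ of
$C(v')$ to $u_1'u_2'u_3'u_4'$.

\smallskip
\emph{Girth and connectivity.} Two base cycles are still joined by at most
one connector or one coupling, and a ring still remains connected when one
of its base cycles is deleted. So the proof of Proposition~\ref{conn}
applies unchanged.

\smallskip
\emph{Upper bound.} Given a $2$-coloring of $H$, define $s$ and the values
on the connectors and hexagons as in Proposition~\ref{c2f}. Along the
segment $W_j=w_1w_2w_3w_4$ of $C(v)$, put $s(v)$ times
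\[
\xrightarrow{\,b\,}w_1\xrightarrow{b+1+\delta}w_2\xrightarrow{b+\delta}w_3
\xrightarrow{b+1+\delta}w_4\xrightarrow{b+\delta},
\qquad\text{where } b=1+j\delta .
\]
These prescriptions agree on the edges between consecutive segments. They
begin with $1$ and end with $1+2k\delta=2$, so flow is conserved at $p$.
On each octagon between $C(v)$ and the next cycle $C(v')$, put $-s(v)$
times
\[
u_1'\xrightarrow{1}u_1\xrightarrow{2}u_2\xrightarrow{3+\delta}u_3
\xrightarrow{2+\delta}u_4\xrightarrow{1+\delta}u_4'
\xrightarrow{2+\delta}u_3'\xrightarrow{3+\delta}u_2'\xrightarrow{2}u_1' .
\]
Write $\mu=s(v)\cdot(1+\delta,-1,1,-1)$. Through their coupling edges, the
vertices $(w_1,w_2,w_3,w_4)$ of each $W_j$ in $C(v)$ must receive $\mu$,
and $(u_2,u_4,u_1,u_3)$ must receive $-\mu$. Likewise, the vertices of
each $W_j$ in $C(v')$ must receive $-\mu$, and $(u_2',u_4',u_1',u_3')$
must receive $\mu$. So the values extend to a flow. All its absolute
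values lie in $[1,3+\delta]$, and hence $\phi_c(S_k(H))\le4+\delta<q$.

\smallskip
\emph{Lower bound.} Consider an $r$-{\sc cnzf} with $4\le r<4+2\delta$.
Each octagon passes on all the flow it receives. Adding up $k$ applications
of Lemma~\ref{coup}, the net flow from one cycle $C(v)$ of a ring to the
next is congruent to a number $t_i$ with $|t_i|\le k(r-4)<1$. The proof of
Proposition~\ref{f2c} now applies, with~(\ref{d}) replaced by
$1\le|d_i|\le2k(r-4)<2$. It shows that $r\ge4+\delta$ and that $H$ is
$2$-colorable.

\smallskip
Thus $S_k(H)$ is always a snark, and $\phi_c(S_k(H))<q$ exactly when $H$
is $2$-colorable. As $k$ is fixed, the construction takes polynomial time.
\end{proof}

\section{Concluding remarks and an open problem}\label{sec:end}

Equation~(\ref{gap}) gives slightly more than Theorem~\ref{main}.
Recognizing the snarks whose circular flow number is \emph{exactly} $5$ is
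co-NP-hard, whether or not Tutte's conjecture holds. Also, unless
$\mathrm{P}=\mathrm{NP}$, the circular flow number of a snark cannot be
approximated in polynomial time within any factor smaller than $10/9$.

The graphs $S_k(H)$ separate $4+\delta$ from $4+2\delta$. The factor $2$
arises because each connector is fed from two directions along its ring,
and we do not know how far the gap can be widened.

\begin{problem}
Is it NP-hard, for every $0<\epsilon<\frac12$, to distinguish snarks with
$\phi_c\le4+\epsilon$ from snarks with $\phi_c\ge5$?
\end{problem}

\end{document}
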